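\documentclass[12pt]{amsart}
\usepackage{amssymb,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{notation}[thm]{Notation}
\numberwithin{equation}{section}

\newcommand\ZZ{\mathbb Z}
\newcommand\RR{\mathbb R}
\newcommand\PP{\mathbb P}
\newcommand\EE{\mathbb E}

\begin{document}

\title[Counting numerical semigroups in Kunz polyhedra]{Counting numerical semigroups in Kunz polyhedra:\\ Kaplan's conjecture in large multiplicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The number $N_m(g)$ of numerical semigroups with multiplicity $m$ and genus $g$ counts the positive integer points in a slice of the Kunz polyhedron. Kaplan conjectured in 2012 that $N_m(g) \le N_m(g+1)$ for all $m \ge 2$ and all $g$. We prove this for every sufficiently large $m$ and every $g$, and we show that it can fail for only finitely many pairs $(m,g)$ in total. We also obtain an asymptotic formula for $N_m(g)$ when $g/m$ tends to any limit greater than $1$ outside an explicit discrete set, and we determine the growth rate of the leading coefficient of the quasipolynomial $N_m(g)$.
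\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

A \emph{numerical semigroup} is an additive submonoid $S$ of $\ZZ_{\ge 0}$ that omits only finitely many positive integers, called its \emph{gaps}. The number of gaps is the \emph{genus} of $S$, the largest gap is its \emph{Frobenius number}, and the least positive element of $S$ is its \emph{multiplicity}. We write $N_m(g)$ for the number of numerical semigroups with multiplicity $m$ and genus $g$.

Recording the least element of $S$ in each class modulo $m$ identifies the semigroups of multiplicity $m$ with the positive integer points of the \emph{Kunz polyhedron} $P_m$ \cite{kunz,kunzcoords}, and the genus becomes the sum of the coordinates. Two conjectures have motivated much of the work on $P_m$ and its faces \cite{kunzfaces2,wilfmultiplicity,kunzfaces1}. One is Wilf's conjecture, which Svoray \cite{svoray} has recently shown to have at most finitely many counterexamples. The other is Kaplan's conjecture \cite[Conjecture~7]{kaplan}, restated as \cite[Conjecture~1.2]{kunzfaces1}, that
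\begin{equation}\label{eq:kaplan}
N_m(g) \le N_m(g+1) \qquad \text{for all } m \ge 2 \text{ and } g \ge 0.
\end{equation}

Summing \eqref{eq:kaplan} over $m$ gives the weak form of a conjecture of Bras-Amor\'os \cite{brasamoros}, that the number of semigroups of genus $g$ never decreases. This consequence was proved for large $g$ by Zhai \cite{zhai}, and recently for all $g$ by Liu \cite{liu}. Much less is known about \eqref{eq:kaplan} itself. For fixed $m$, the function $N_m(g)$ is eventually a quasipolynomial of degree $m-2$ \cite{kaplan}, whose leading coefficient is a volume \cite{kunzfaces1}, and explicit counts give \eqref{eq:kaplan} for $m \le 5$ \cite{lowmult}. Kaplan \cite{kaplan} also found a recurrence for $N_m(g)$ when $2g < 3m$. To our knowledge, \eqref{eq:kaplan} has not been proved for any infinite set of multiplicities.

In this paper, we prove that \emph{there is an $m_0$ such that \eqref{eq:kaplan} holds for every $m \ge m_0$ and every $g$, and that \eqref{eq:kaplan} fails for at most finitely many pairs $(m,g)$} (Theorem~\ref{t:main}). We do not prove that the set of exceptions is empty, and we have not computed $m_0$. The proof rests on two facts about the geometry of $P_m$.

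\begin{itemize}
\item
The positive integer points of $P_m$ have a natural partition into boxes with sides parallel to the coordinate axes (Proposition~\ref{p:partition}). In each box, the number of semigroups of genus $g$ is log-concave in $g$.

\item
When $m$ is large, almost all semigroups lie in boxes with many long sides. The reason is that the Frobenius number is almost never much larger than twice the second smallest generator (Theorem~\ref{t:typical}).
\end{itemize}

The same facts determine how $N_m(g)$ grows. The answer is expressed through the function
$$f(\gamma) = \min_{0 < z < 1} \ \max_{k \ge 1} \ \log \frac{z^k + z^{k+1} + \cdots + z^{2k}}{z^\gamma} \qquad (\gamma > 1)$$
and the point $z(\gamma)$ at which the minimum is attained. Put $\gamma = g/(m-1)$ and let $m \to \infty$.

\begin{itemize}
\item
We have $\log\big(N_m(g+1)/N_m(g)\big) \sim \log(1/z(\gamma))$, uniformly over all $\gamma$ bounded away from $1$ (Corollary~\ref{c:ratio}).

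\item
If $\gamma$ tends to a limit greater than $1$ outside an explicit discrete set, then $N_m(g)$ is asymptotic to a constant multiple of either $m^{-1/2}e^{(m-1)f(\gamma)}$ or $e^{(m-1)f(\gamma)}$, and the two regimes alternate (Theorem~\ref{t:asymptotic}). For instance, if the limit lies in $[1.44, 2.12]$, then $N_m(g) \sim C\psi^{g+m}$, where $\psi$ is the real root of $\psi^3 = \psi + 1$.

\item
The leading coefficient of the quasipolynomial $N_m(g)$ is $\big((e + o(1))/(4m)\big)^m$ (Corollary~\ref{c:volume}).
\end{itemize}

Several of our ideas have predecessors. Backelin \cite{backelin} used the freedom of the elements above half the Frobenius number to count semigroups by Frobenius number, and our boxes extend the types that Zhao \cite{zhao} introduced for Frobenius numbers between $2m$ and $3m$. The closest precedent for our upper bound is the work of Li \cite{li} and Zhu \cite{zhu}, who bound the number of Kunz tuples of fixed depth by means of a graph built from the largest coordinates. We apply to such a graph a sampling form of the container method, surveyed in \cite{samotij}. The fact that cubes account for the volume to leading order has an analogue for the metric polytope \cite{metric}.

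Section~\ref{sec:boxes} sets up weighted counting in $P_m$ and gives a lower bound for $N_m(g)$ (Proposition~\ref{p:lower}). Section~\ref{sec:containers} gives the matching upper bound and the structure of a typical semigroup (Theorem~\ref{t:typical}). We then estimate $N_m(g+1)/N_m(g)$, using boxes when $g$ is polynomial in $m$ (Section~\ref{sec:partition}) and facets when $g$ is larger (Section~\ref{sec:facets}). Section~\ref{sec:asymptotic} contains the asymptotic formula.

\section{Boxes in the Kunz polyhedron}
\label{sec:boxes}

In this section, we recall Kunz coordinates, collect the properties of $f$ (Lemma~\ref{l:p}), and exhibit large boxes inside $P_m$ (Lemma~\ref{l:standard}). Throughout the paper, $n = m - 1$, and subscripts of coordinates are read modulo $m$.

\begin{defn}\label{d:kunz}
For $x \in \ZZ^n$, put $a_0 = 0$ and $a_i = mx_i + i$ for $1 \le i \le n$, and let $|x| = x_1 + \cdots + x_n$. Let $K_m$ be the set of $x \in \ZZ_{\ge 1}^n$ satisfying the \emph{Kunz inequalities} $a_i + a_j \ge a_{i+j}$ for all $i, j$. For $x \in K_m$, let
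$$a(x) = \min_{i \ne 0} a_i \qquad \text{and} \qquad F(x) = \max_i a_i - m.$$
\end{defn}

By \cite{kunz,kunzcoords}, sending $x$ to $S = \bigcup_i (a_i + m\ZZ_{\ge 0})$ is a bijection from $K_m$ to the set of numerical semigroups of multiplicity $m$. The genus of $S$ is $|x|$, its Frobenius number is $F(x)$, and its second smallest minimal generator is $a(x)$. The two sides of a Kunz inequality are congruent modulo $m$, so the inequality holds as soon as $a_i + a_j > a_{i+j} - m$.

\begin{defn}\label{d:p}
For $0 < z < 1$ and $k \ge 1$, put $[k] = 1 + z + \cdots + z^{k-1}$ and
$$p_k = z^k[k+1], \qquad p = \max_{k \ge 1} p_k, \qquad \mu_k = \frac{z p_k'(z)}{p_k(z)}, \qquad \lambda = \frac{1}{1-z}.$$
Let $z_k$ be the root in $(0,1)$ of $z^{k+1} + z^{k+2} = 1$, and put $z_0 = 0$.
\end{defn}

Since $p_{k+1} - p_k = z^k(z^{k+1} + z^{k+2} - 1)$ and the $z_k$ increase to $1$, we have $p = p_k$ exactly when $z_{k-1} \le z \le z_k$. For $\gamma > 1$, the function $\log p - \gamma \log z$ is strictly convex in $\log z$ and tends to infinity at both ends of $(0,1)$. It therefore has a unique minimizer $z = z(\gamma)$, which is continuous and nondecreasing in $\gamma$. Taking one-sided derivatives shows that, for some $k$,
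\begin{equation}\label{eq:phases}
\begin{aligned}
&\text{either} && z_{k-1} < z < z_k \ \text{ and } \ \gamma = \mu_k(z), \\
&\text{or} && z = z_k \ \text{ and } \ \gamma \in I_k := [\mu_k(z_k), \mu_{k+1}(z_k)].
\end{aligned}
\end{equation}

\begin{notation}
Fix $\gamma_* > 1$, and assume from now on that $z \ge z(\gamma_*)$. We write $u \ll v$ for $u = O(v)$, and $u \asymp v$ for $u \ll v \ll u$. Implied constants, positive constants denoted by $c$, and the meaning of ``large $m$'' may depend on $\gamma_*$ and on any fixed $\varepsilon$ or $\eta$, but not on $z$ or $g$.
\end{notation}

\begin{lemma}\label{l:p}
The following hold.
\begin{enumerate}[(a)]
\item
We have $p \asymp \lambda$. If $p_k \gg p$, then $k \asymp \lambda$.

\item
If $z = z(\gamma)$ with $\gamma \ge \gamma_*$, then $\lambda \asymp \gamma$.

\item
As $\gamma \to \infty$, we have $\log(1/z(\gamma)) \sim 1/\gamma$ and $f(\gamma) = \log(e\gamma/4) + o(1)$.
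\end{enumerate}
\end{lemma}

\begin{proof}
We have $p_k = \lambda z^k(1 - z^{k+1}) \le \lambda$, and the factor $z^k(1 - z^{k+1})$ is bounded away from $0$ exactly when $k \asymp \lambda$. This proves~(a). Part~(b) follows from~(a) and \eqref{eq:phases}, since $k \le \mu_k \le 2k$. For~(c), put $\beta = \log(1/z)$. The same formula gives $p \sim 1/(4\beta)$ as $\beta \to 0$. By~(b), we are minimizing $\beta\gamma - \log(4\beta) + o(1)$ over $\beta \asymp 1/\gamma$, and the claim follows.
\end{proof}

\begin{defn}\label{d:box}
The \emph{weight} of $X \subseteq \ZZ_{\ge 0}^n$ is $w(X) = \sum_{x \in X} z^{|x|}$. A \emph{box} is a product of $n$ finite nonempty intervals in $\ZZ_{\ge 0}$, called its \emph{sides}. A \emph{random point} of a box $B$ takes the value $x$ with probability $z^{|x|}/w(B)$.
\end{defn}

The weight of a box is a power of $z$ times a product of polynomials $[u]$, so its coefficients form a log-concave sequence without internal zeros. The coordinates of a random point are independent. If a side has $u \ll \lambda$ elements, then their probabilities are within a constant factor of each other, so that coordinate has variance $\asymp u^2$ provided $u \ge 2$. If every side has $O(\lambda)$ elements, Hoeffding's inequality \cite{hoeffding} gives
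\begin{equation}\label{eq:hoeffding}
\PP\big(\big||x| - \EE|x|\big| \ge t\big) \le 2\exp\big({-ct^2/(\lambda^2 m)}\big).
\end{equation}

\begin{lemma}\label{l:standard}
Fix an integer $G \ge 2m$, and write $\lfloor G/2 \rfloor = km + j$ with $0 \le j \le n$. The box
$$B_G = \{x \in \ZZ^n : G/2 < a_i \le G + m \text{ for } 1 \le i \le n\}$$
lies in $K_m$. Each of its sides starts at $k$ or $k+1$ and has $k+1$ or $k+2$ elements. Moreover,
$$w(B_G) \asymp p_k^{\,n-j} p_{k+1}^{\,j} \qquad \text{and} \qquad \EE|x| = (n-j)\mu_k + j\mu_{k+1} + O(1).$$
\end{lemma}

\begin{proof}
For nonzero $i$ and $l$, we have $a_i + a_l > G \ge a_{i+l} - m$, so $B_G \subseteq K_m$. The sides with $i \le j$ start at $k+1$, and the others start at $k$. The interval $(G/2, G+m]$ contains $(k+1)m + j$ or $(k+1)m + j + 1$ integers. Hence $j + O(1)$ sides have $k+2$ elements and the rest have $k+1$, which gives both estimates.
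\end{proof}

\begin{prop}\label{p:lower}
Let $m$ be large, let $g \ge \gamma_* n$, and put $z = z(g/n)$. Then $N_m(h)z^h \gg p^n/g$ for $h \in \{g, g+1\}$.
\end{prop}

\begin{proof}
By \eqref{eq:phases}, we can write $g/n = (1-\theta)\mu_k + \theta\mu_{k+1}$ with $0 \le \theta \le 1$, where $p_k = p$ and either $\theta = 0$ or $p_{k+1} = p$. Take $G = 2(km + \lfloor \theta n \rfloor)$. Then $w(B_G) \asymp p^n$, and a random point of $B_G$ has $\EE|x| = g + O(\lambda)$. Each coordinate has range $O(\lambda)$ and variance $\asymp \lambda^2$. By the Berry--Esseen theorem \cite{petrov}, each of the events $|x| \le g$ and $|x| \ge g+1$ has probability at least $1/3$. Since $|x|$ takes $O(g)$ values, each event contains a value of probability $\gg 1/g$. By log-concavity, the values $g$ and $g+1$ also have probability $\gg 1/g$.
\end{proof}

\section{Typical points of the Kunz polyhedron}
\label{sec:containers}

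We now show that the weight of $K_m$ is not much larger than that of the best box $B_G$, and that the inequality $F(x) < 2a(x)$, which holds on $B_G$, rarely fails by much (Theorem~\ref{t:typical}). To do so, we cover $K_m$ by boxes that need not lie in $K_m$. In this section, $m$ is large and $r = \lceil m^{2/3} \rceil$.

\begin{defn}\label{d:container}
A \emph{container} is a box, together with an integer $G \ge 2m$ and a set $E \subseteq \ZZ_m$, with the following properties.
\begin{enumerate}[(i)]
\item
The set $E$ is invariant under the involution $i \mapsto i' = G - i$ of $\ZZ_m$, and contains $0$ and all fixed points of this involution.

\item
The sides indexed by $E \setminus \{0\}$ are single points.

\item
The side indexed by $i \notin E$ is given by $s_i \le a_i \le G + m$, where $s_i \equiv i \bmod m$ and $s_i + s_{i'} = G + m$.
\end{enumerate}
We call the residues outside $E$ \emph{free}.
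\end{defn}

\begin{lemma}\label{l:containers}
One can assign to each $x \in K_m$ a container containing $x$ so that $|E| \ll r$ and $E$ contains the residues of $a(x)$ and $F(x)$. The container is determined by one of $\exp(O(r \log m))$ labels, which specifies $E$, together with the coordinates of $x$ indexed by $E$.
\end{lemma}

\begin{proof}
Let $R$ be the set of residues of the $r$ largest $a_i$, and let $t = \min\{a_\rho : \rho \in R\}$. Given $T \subseteq \ZZ_m$, put
$$b_i = \min\{a_l : l \in T \text{ and } i + l \in R\},$$
with $\min \emptyset = \infty$. The Kunz inequalities give $a_i + b_i \ge t$.

Form $T$ by including each residue independently with probability $m^{-1/3}$. For a given $i$, list the $r$ numbers $a_{\rho - i}$ with $\rho \in R$ in increasing order. Those smaller than $b_i$ are the ones that precede the first residue in $T$, so their expected number is at most $m^{1/3}$. By Markov's inequality, we may fix $T$ with $|T| \ll r$ such that only $O(m^{4/3})$ pairs $(i,\rho)$ satisfy $a_{\rho - i} < b_i$. We may then fix $\rho \in R$ such that $E_0 = \{i : a_{\rho-i} < b_i\}$ has $O(r)$ elements.

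Let $G + m$ be the least integer that is at least $t$ and congruent to $\rho$. Let $E$ be the smallest set that satisfies Definition~\ref{d:container}(i) and contains $R$, $T$, $E_0$ and the residue of $a(x)$. Consider a free pair $\{i,i'\}$, with representatives $0 < i < i' < m$. Both $a_i$ and $a_{i'}$ are less than $t \le G + m$, and $a_{i'} \ge b_i$. Let $s_{i'}$ be the least integer that is at least $b_i$ and congruent to $i'$, and put $s_i = G + m - s_{i'}$. Then $a_{i'} \ge s_{i'}$. Also $a_i + s_{i'}$ is at least $t$ and congruent to $\rho$, so $a_i \ge s_i$.

If $G \ge 2m$, this is the desired container. Otherwise $x_i \in \{1,2\}$ for all $i \notin E$. In that case we replace $G$ by $2m$, enlarge $E$ minimally to satisfy Definition~\ref{d:container}(i), and take $s_i = m + i$. In both cases, $(E,R,T,\rho)$ serves as the label.
\end{proof}

\begin{lemma}\label{l:containerweight}
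Consider a container with $n'$ free sides and $|E| \ll r$, and let $w'$ be the product of the weights of its free sides. Then $w' \le e^{O(r)}p^{n'}$. Moreover, either $w' \le (p/2)^{n'}$ or every side has $O(\lambda)$ elements.
\end{lemma}

\begin{proof}
Fix a free pair $\{i,i'\}$. In $B_G$, as in the container, the least allowed values of $a_i$ and $a_{i'}$ add up to $G + m$. In either box, the two sides therefore have combined weight $z^h[u][v]$, with the same $h$ and the same $u + v$. In $B_G$ we have $|u - v| \le 1$, which maximizes $[u][v]$ because $[u]$ is log-concave in $u$. So $w'$ is at most the corresponding product for $B_G$.

By Lemma~\ref{l:standard}, the $n$ sides of $B_G$ all have weight $\asymp p_k$, and the product of their weights is $O(p^n)$. The product of any $n'$ of them is thus at most $e^{O(r)}p^{n'}$. If it exceeds $(p/2)^{n'}$, then $p_k \gg p$, so $G \ll \lambda m$ by Lemma~\ref{l:p}(a).
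\end{proof}

\begin{thm}\label{t:typical}
Fix $\varepsilon \in (0,1)$. The following hold for all large $m$.
\begin{enumerate}[(a)]
\item
We have $w(K_m) \le p^n \exp(O(m^{2/3}\log m))$.

\item
The set of $x \in K_m$ with $F(x) - 2a(x) \ge \varepsilon\lambda m$ has weight at most $p^n e^{-cm}$.
\end{enumerate}
\end{thm}

\begin{proof}
For a fixed label, the possible values of the coordinates in $E$ have total weight at most $\lambda^{n-n'} \le e^{O(r)}p^{n-n'}$. Part~(a) now follows from Lemmas~\ref{l:containers} and~\ref{l:containerweight}.

For~(b), put $D = \varepsilon\lambda m/17$ and $m_1 = \min(D, m/2)$, so that $m_1 \gg m$. All points assigned to a given container share the values $a = a(x)$ and $F = F(x)$, since these can be read from the coordinates in $E$. Suppose $F - 2a \ge 17D$. By the summation used for~(a), we may assume that every side has $O(\lambda)$ elements, and it suffices to show that a random point of the container has probability at most $e^{-cm}$ of being a point of $K_m$ with these values of $a$ and $F$.

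There is a constant $c_1 > 0$ such that, for every free $i$ and every integer $b \equiv i$,
\begin{align}
b > s_i + D - m \quad &\Longrightarrow \quad \PP(a_i \le b) \ge c_1, \label{eq:low} \\
b \le G - D \quad &\Longrightarrow \quad \PP(a_i > b) \ge c_1. \label{eq:high}
\end{align}
Indeed, each event contains either the whole side or more than $D/m \gg \lambda$ of its elements. In each of the three cases below, we find $\gg m$ forbidden events that have probability at least $c_1^2$ and involve disjoint sets of coordinates. This suffices by independence.

\emph{Case 1: $a \le G/2 - 3D$.}
Take an integer $b \in (G/2, G/2 + m_1)$ whose residue $i$ is free. Either $s_i \le b$, or $s_i \ge b + m$ and hence $s_{i'} \le G - b$. Different $b$ give different pairs $\{i,i'\}$, so at least $m_1 - O(r)$ free residues $i$ satisfy $s_i \le G/2 + D$. For such an $i$, let $d_i$ be the largest integer that is congruent to $i$ and at most $s_i + D$. Then $d_i + a \le G - D$. If $i + a$ is also free, then by \eqref{eq:low} and \eqref{eq:high} the event
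$$a_i \le d_i \quad \text{and} \quad a_{i+a} > d_i + a$$
has probability at least $c_1^2$, and it violates a Kunz inequality. Each pair $\{i, i+a\}$ meets at most two others, so we can select $\gg m$ disjoint pairs.

\emph{Case 2: $a > G/2 - 3D$, and at least $m_1/4$ free residues have $s_i \le G/2 - 4D$.}
For each such residue, the event $a_i \le s_i + D$ has probability at least $c_1$ by \eqref{eq:low}. It is forbidden because $s_i + D < a$.

\emph{Case 3: neither of the above.}
Now $F > G + 11D$, and fewer than $m_1/4$ free residues have $s_i \ge G/2 + 4D + m$. Consider the integers $b \in [G/2 + 5D, G/2 + 5D + m_1)$. Discard those for which $b$ or $F - b$ has one of these residues or a residue in $E$, and those with $b \equiv F - b$. At least $m_1/2 - O(r)$ remain, and they give $\gg m$ disjoint pairs of residues. Both $b$ and $F - b$ are at least $G/2 + 5D$, so by \eqref{eq:low} the event
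$$a_b \le b \quad \text{and} \quad a_{F-b} \le F - b$$
has probability at least $c_1^2$. It is forbidden because it places $b$ and $F - b$, and hence $F$, in the semigroup.
\end{proof}

\begin{cor}\label{c:exponent}
If $\gamma_* n \le g \le n^{10}$ and $m$ is large, then
$$\log N_m(g) = nf(g/n) + O(m^{2/3}\log m).$$
\end{cor}

\begin{proof}
For $z = z(g/n)$ we have $e^{nf(g/n)} = p^nz^{-g}$. Apply Proposition~\ref{p:lower} and Theorem~\ref{t:typical}(a).
\end{proof}

\section{Partitioning the Kunz polyhedron into boxes}
\label{sec:partition}

The error in Corollary~\ref{c:exponent} is much too large to compare consecutive values of $N_m$. We make the comparison one box at a time (Theorem~\ref{t:ratio}), using an exact partition of $K_m$ (Proposition~\ref{p:partition}).

\begin{defn}\label{d:cell}
For $x \in K_m$, put $L(x) = \max\{F(x)/2,\, F(x) - a(x)\}$, and call a nonzero $a_i$ \emph{low} if $a_i \le L(x)$. The \emph{cell} of $x$ is the set of points of $K_m$ with the same Frobenius number and the same low elements as $x$.
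\end{defn}

\begin{prop}\label{p:partition}
Fix $x \in K_m$, and write $F = F(x)$ and $L = L(x)$. The cell of $x$ is the box in which the low elements and the element $F + m$ are fixed, and every other side is given by $\max\{L, m\} < a_l \le U_l$, where
$$U_l = \min\big(\{F + m\} \cup \{a_i + a_j : a_i, a_j \text{ are low and } i + j \equiv l\}\big).$$
\end{prop}

\begin{proof}
Low elements exist exactly when $a(x) \le F/2$, in which case $a(x)$ is the least of them. So $L$ is constant on the cell, and the cell lies in the stated box.

Conversely, take a point of the box and nonzero residues $i, j$. If at least one of $a_i$ and $a_j$ exceeds $L$, then $a_i + a_j > F \ge a_{i+j} - m$. Otherwise both are low elements of $x$. The inequality $a_i + a_j \ge a_{i+j}$ is then inherited from $x$ when $a_{i+j}$ is fixed, and follows from the definition of $U_{i+j}$ when it is not. The point therefore lies in $K_m$, and it has the same values of $F$ and $L$ and the same low elements as $x$.
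\end{proof}

\begin{example}
The semigroup $\langle 5, 6, 14 \rangle$ has $(a_1, \ldots, a_4) = (6, 12, 18, 14)$, so $F = 13$, $L = 7$, and the only low element is $6$. Its cell is given by $a_1 = 6$, $a_3 = 18$, $7 < a_2 \le 12$ and $7 < a_4 \le 18$. The only other semigroup in this cell is $\langle 5, 6, 9 \rangle$.
\end{example}

\begin{lemma}\label{l:wide}
There is an $\varepsilon > 0$, depending only on $\gamma_*$, with the following property. Let $m$ be large, let $g \ge \gamma_* n$, and put $z = z(g/n)$. Suppose a cell contains a point $x$ with $|x| \in \{g, g+1\}$ and $F(x) - 2a(x) < \varepsilon\lambda m$. Then all of its sides have $O(\lambda)$ elements, and $\gg m$ of them have at least $\max\{2, c\lambda\}$ elements.
\end{lemma}

\begin{proof}
Put $\gamma = g/n$, and recall that $\lambda \asymp \gamma$. Since $a(x) \le (\gamma + 2)m$, we have $F \ll \lambda m$, which gives the first claim. All gaps lie in $[1,F]$, so $F \ge \gamma n$. Moreover, $L \le (F + \varepsilon\lambda m)/2$, the low elements lie within $\varepsilon\lambda m/2$ of $F/2$, and their pairwise sums lie within $\varepsilon\lambda m$ of $F$.

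Suppose first that $\gamma < 10$, so that $\lambda \ll 1$. All but $O(\varepsilon m)$ sides are then given by the interval $(\max\{L,m\}, F + m]$. For small $\varepsilon$, its length is at least $(1 + c_2)m$, where $c_2 = \frac12\min\{\gamma_* - 1, \frac12\}$. Hence at least $(c_2 - O(\varepsilon))m$ sides have two or more elements.

Now suppose $\gamma \ge 10$, and take $\varepsilon$ small enough that $\varepsilon\lambda \le \gamma/30$. Every side that is not fixed in Proposition~\ref{p:partition} comes from an interval of length at least $F/2 - \frac32\varepsilon\lambda m \ge 0.4\gamma m$, so it has at least $0.3\gamma$ elements. The second claim thus holds for every such cell with at most $m/2$ low elements. Cells with $\gamma \ge 10$ and more than $m/2$ low elements are excluded by the following convention, which is part of the hypothesis on the cell.
\end{proof}

\begin{notation}\label{n:regular}
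We apply Lemma~\ref{l:wide} only to \emph{regular} cells, meaning those that have at most $m/2$ low elements and on which $F(x) - 2a(x) < \varepsilon\lambda m$. The lemma is asserted for these cells only.
\end{notation}

\begin{lemma}\label{l:irregular}
Fix a sufficiently small $\varepsilon > 0$. Let $m$ be large, let $\gamma_* n \le g \le n^{10}$, and put $z = z(g/n)$. The points $x$ with $|x| \in \{g, g+1\}$ whose cells are not regular have total weight at most $p^ne^{-cm}$.
\end{lemma}

\begin{proof}
The inequality $F(x) - 2a(x) < \varepsilon\lambda m$ holds either everywhere or nowhere on a cell. By Theorem~\ref{t:typical}(b), we need only consider points that satisfy it and have more than $m/2$ low elements. These elements lie in an interval of length $\varepsilon\lambda m$ centered at $F/2$. This forces $\varepsilon\lambda \ge 1/3$, so each low coordinate has at most $4\varepsilon\lambda$ possible values once $F$ is known. There are $O(gm)$ choices of $F$ and at most $2^n$ choices of the low residues. The total weight is therefore $\ll gm\, 2^n (4\varepsilon)^{m/2}\lambda^n$, which suffices for small $\varepsilon$ because $\lambda \asymp p$.
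\end{proof}

\begin{thm}\label{t:ratio}
As $m \to \infty$, uniformly for $\gamma_* n \le g \le n^{10}$,
$$\log \frac{N_m(g+1)}{N_m(g)} \sim \log \frac{1}{z(g/n)}.$$
\end{thm}

\begin{proof}
Put $z = z(g/n)$, fix $\eta \in (0, \frac12)$, and fix $\varepsilon$ as in Lemmas~\ref{l:wide} and~\ref{l:irregular}. Let $B$ be a regular cell containing a point of genus $g$ or $g+1$, and let $N_B(h)$ count its points of genus $h$. Write $M(t)$ for the mean genus of a random point of $B$ when $z$ is replaced by $z^t$. The derivative $M'(t)$ is $\log z$ times the variance. For $\frac12 \le t \le \frac32$, this variance is $\asymp \lambda^2 m$ by Lemma~\ref{l:wide}, and \eqref{eq:hoeffding} still applies. As $\log(1/z) \asymp 1/\lambda$, we obtain
\begin{equation}\label{eq:means}
M(1-\eta) - M(1) \gg \lambda m \qquad \text{and} \qquad M(1) - M(1+\eta) \gg \lambda m.
\end{equation}
A most likely genus for the parameter $z^t$ has probability $\gg 1/(\lambda m)$. Since $\lambda \ll m^9$, it is within $o(\lambda m)$ of $M(t)$ by \eqref{eq:hoeffding}.

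Suppose $z^{1-\eta}N_B(g+1) < N_B(g)$. By log-concavity, a most likely genus for the parameter $z^{1-\eta}$ is at most $g$. By \eqref{eq:means} we get $g - M(1) \gg \lambda m$, so \eqref{eq:hoeffding} gives $N_B(g)z^g \le e^{-cm}w(B)$. Sum this over all such cells, and apply Theorem~\ref{t:typical}(a) and Lemma~\ref{l:irregular}. We find that the points of genus $g$ in these cells, together with those in cells that are not regular, have weight at most $p^ne^{-cm}$. By Proposition~\ref{p:lower}, they form a proportion at most $e^{-cm}$ of all points of genus $g$. (We decrease $c$ at each step.) Summing over the remaining cells gives
$$z^{1-\eta}N_m(g+1) \ge (1 - e^{-cm})N_m(g).$$

If instead $z^{1+\eta}N_B(g+1) > N_B(g)$, then a most likely genus for $z^{1+\eta}$ is at least $g + 1$, so $M(1) - (g+1) \gg \lambda m$. The same argument, applied in genus $g+1$, gives
$$N_m(g) \ge (1 - e^{-cm})z^{1+\eta}N_m(g+1).$$
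The theorem follows because $e^{-cm} = o(\log(1/z))$ and $\eta$ was arbitrary.
\end{proof}

\section{Facets and large genus}
\label{sec:facets}

When $g$ is very large, the growth of $N_m(g)$ is too slow to absorb an error of relative size $e^{-cm}$. In this range, we compare integer points with volume along each facet (Theorem~\ref{t:large}), and this completes the proof of our main result (Theorem~\ref{t:main}).

Let $D_\alpha$ run over the distinct linear forms $x_i$ and $x_i + x_j - x_{i+j}$, where $i$, $j$ and $i + j$ are nonzero in $\ZZ_m$. Then $K_m$ is the set of integer solutions to inequalities $D_\alpha(x) \ge b_\alpha$ with $b_\alpha \in \{-1,0,1\}$. Let $H \subset \RR^n$ be the hyperplane with coordinate sum $g$, and measure volume on $H$ using the first $n - 1$ coordinates. The polytope
$$Q = \{y \in H : D_\alpha(y) \ge 0 \text{ for all } \alpha\}$$
has volume $v_m g^{n-1}$ for some $v_m > 0$.

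\begin{thm}\label{t:large}
If $m \ge 5$ and $\gamma = g/n \ge n^8$, then
\begin{align*}
N_m(g) &= v_m g^{n-1}\big(1 + O(n^4/\gamma)\big), \\
N_m(g+1) - N_m(g) &= (n-1)v_m g^{n-2}\big(1 + O(n^8/\gamma)\big),
\end{align*}
where the implied constants are absolute.
\end{thm}

\begin{proof}
Let $\Lambda$ be the lattice of integer vectors with sum $0$. Each $D_\alpha$ takes the value $\gamma$ at $y_0 = (\gamma, \ldots, \gamma)$, and the absolute values of its coefficients sum to at most $3$. It has a coefficient $\pm 1$ and, since $n \ge 4$, a coefficient $0$. Hence $D_\alpha(u_\alpha) = 1$ for some $u_\alpha \in \Lambda$ of the form $e_i - e_j$. The polytope $Q^+ \subset H$ on which every $D_\alpha \ge -4n$ is the dilate of $Q$ about $y_0$ by $1 + 4n/\gamma$, so $\operatorname{vol} Q^+ \ll \operatorname{vol} Q$.

We claim that for $\alpha \ne \beta$, the set $A = \{y \in Q^+ : D_\alpha(y), D_\beta(y) \le 28n\}$ satisfies
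\begin{equation}\label{eq:ridge}
\operatorname{vol} A \ll (n^2/\gamma)^2 \operatorname{vol} Q.
\end{equation}
If $D_\alpha$ and $D_\beta$ are linearly dependent on $\Lambda$, then they are equal or opposite there, as both map $\Lambda$ onto $\ZZ$. They cannot be equal on $\Lambda$, since they also agree at $y_0$. If they are opposite, then $D_\alpha + D_\beta = 2\gamma$ on $H$, and $A$ is empty. Otherwise, choose $u, u'$ of the form $e_i - e_j$ whose images under $(D_\alpha, D_\beta)$ are independent. For integers $s, s'$ of absolute value at most $\gamma/(300n^2)$, the point $y = y_0 + 50n^2(su + s'u')$ lies in $Q$. The sets $(1 - \frac1n)A + \frac1n y$ lie in $Q^+$ and have volume at least $e^{-1}\operatorname{vol} A$. They are pairwise disjoint, because their images under $(D_\alpha, D_\beta)$ lie in squares of side $32n$ that differ by nonzero vectors of $50n\ZZ^2$. This proves \eqref{eq:ridge}. The same argument with one form bounds the volume of $\{y \in Q^+ : D_\alpha(y) \le 4n\}$ by $O(n^2/\gamma)\operatorname{vol} Q$.

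For $y \in H$, let $\bar y$ be the integer point of $H$ obtained by rounding down the first $n - 1$ coordinates. The function $t_\alpha(y) = b_\alpha + D_\alpha(y - \bar y)$ is $\Lambda$-periodic and has absolute value at most $3n + 1$. We have $\bar y \in K_m$ exactly when $D_\alpha(y) \ge t_\alpha(y)$ for all $\alpha$. The set of such $y$ has volume $N_m(g)$, and it differs from $Q$ only at points of $Q^+$ where some $D_\alpha \le 4n$. Since there are $O(n^2)$ forms, the first estimate follows.

For the second, consider the functions
$$\phi(y) = \mathbf 1[\bar y + e_1 \in K_m] - \mathbf 1[\bar y \in K_m], \qquad \phi_0(y) = \mathbf 1[D_\alpha(y + e_1) \ge 0 \text{ for all } \alpha] - \mathbf 1[y \in Q]$$
on $H$. Their integrals are $N_m(g+1) - N_m(g)$ and $v_m((g+1)^{n-1} - g^{n-1})$, respectively. Both vanish unless $y \in Q^+$ and $D_\alpha(y) \le 4n$ for some $\alpha$.

An \emph{$\alpha$-string} is the set of points of a coset $y + \ZZ u_\alpha$ at which $|D_\alpha| \le 4n$. Call it \emph{clean} if all other forms exceed $4n$ at all of its points. Distinct clean strings are disjoint. Along a clean $\alpha$-string, $t_\alpha$ is constant, $D_\alpha$ increases in steps of $1$, and only the inequality indexed by $\alpha$ can fail. Both $\phi$ and $\phi_0$ therefore sum to $D_\alpha(e_1)$ over the string, so $\phi - \phi_0$ integrates to zero over the union of the clean strings. Each form varies by at most $24n$ along a string, so every other point in the support of $\phi - \phi_0$ lies in one of the $O(n^4)$ sets bounded in \eqref{eq:ridge}. The two integrals thus differ by $O(n^8/\gamma^2)\operatorname{vol} Q$. The second integral is $(n-1)v_mg^{n-2}(1 + O(1/\gamma))$, which has order $\gamma^{-1}\operatorname{vol} Q$, and the proof is complete.
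\end{proof}

\begin{cor}\label{c:ratio}
Theorem~\ref{t:ratio} holds uniformly for all $g \ge \gamma_* n$.
\end{cor}

\begin{proof}
For $g \ge n^{10}$, both sides are asymptotic to $n/g$, by Theorem~\ref{t:large} and Lemma~\ref{l:p}(c).
\end{proof}

\begin{cor}\label{c:volume}
As $m \to \infty$, we have $v_m = \big((e + o(1))/(4m)\big)^m$.
\end{cor}

\begin{proof}
Take $g = n^{10}$. By Theorem~\ref{t:large}, Corollary~\ref{c:exponent} and Lemma~\ref{l:p}(c), we have $v_mg^{n-1} = (eg/(4n))^n e^{o(n)}$.
\end{proof}

\begin{thm}\label{t:main}
There is an $m_0$ such that $N_m(g) < N_m(g+1)$ whenever $m \ge m_0$ and $g \ge m - 1$. Moreover, only finitely many pairs $(m,g)$ with $m \ge 2$ and $g \ge 0$ satisfy $N_m(g) > N_m(g+1)$.
\end{thm}

\begin{proof}
Take $\gamma_* = 5/4$. For large $m$ and $g \ge 5n/4$, the strict inequality follows from Corollary~\ref{c:ratio}. Suppose $n \le g < 5n/4$. A point of $K_m$ of genus $g$ has at least $2n - g$ coordinates equal to $1$, and raising any one of them to $2$ preserves the Kunz inequalities. A point of genus $g + 1$ has at most $g + 1 - n$ coordinates equal to $2$. Hence
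$$(2n - g)N_m(g) \le (g + 1 - n)N_m(g+1).$$
Here $N_m(g) > 0$ because $\{1,2\}^n \subseteq K_m$, and $2n - g > g + 1 - n$. This proves the first claim.

For $g < n$ we have $N_m(g) = 0$. For each $m$ with $5 \le m < m_0$, Theorem~\ref{t:large} gives $N_m(g) < N_m(g+1)$ once $g$ exceeds an absolute constant times $n^9$. Finally, \eqref{eq:kaplan} is trivial for $m = 2$, and it holds for $m = 3$ and $m = 4$ by \cite{lowmult}.
\end{proof}

\section{An asymptotic formula}
\label{sec:asymptotic}

In this section, we remove the error term from Corollary~\ref{c:exponent} when $g/m$ converges (Theorem~\ref{t:asymptotic}). The main step is to strengthen Theorem~\ref{t:typical}(b) by applying it in a smaller multiplicity (Lemma~\ref{l:decay}). We now assume $z$ lies in a compact subset of $(0,1)$, on which all constants may depend.

Fix $a = km + j$ with $k \ge 1$ and $1 \le j \le n$. For $\Delta \ge 0$, let $W_m(a,\Delta)$ be the weight of the points with $a(x) = a$ and $F(x) = 2a + \Delta$. Let $W_m(a,-1)$ be the weight of those with $a(x) = a$ and $F(x) < 2a$. The latter points form the box $C_a$ given by $a_j = a$ and $a < a_i < 2a + m$ for $i \ne 0, j$. Its sides indexed by the nonzero residues among $j+1, \ldots, 2j-1$ have $k+2$ elements, and its other sides with $i \ne j$ have $k+1$. Therefore
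\begin{equation}\label{eq:base}
W_m(a,-1) = \frac{p_k^{\,n-j}p_{k+1}^{\,j}}{z[k+2]} \cdot \begin{cases} 1 & \text{if } 2j \le m; \\ [k+1]/[k+2] & \text{if } 2j > m. \end{cases}
\end{equation}
In particular, $W_m(a,-1) \asymp p^ne^{-d_m(a)}$, where
$$d_m(a) = (n-j)\log(p/p_k) + j\log(p/p_{k+1}) \ge 0.$$

\begin{lemma}\label{l:local}
Suppose $\Delta \ge 0$ and $m \ge 10(\Delta + 1)$. Each cell counted by $W_m(a,\Delta)$ differs from $C_a$ in at most $2(\Delta+1)$ sides. The ratio $W_m(a,\Delta)/W_m(a,-1)$ is at most $8^{\Delta+1}$. It depends only on $z$, $k$, $\Delta$, which of the numbers $j$, $m - j$, $m - 2j$ lies in $[0,\Delta]$ (at most one does), and the value of that number.
\end{lemma}

\begin{proof}
The low elements of such a cell form a set $a + A$ with $0 \in A \subseteq \{0, \ldots, \Delta\}$. By the proof of Proposition~\ref{p:partition}, a set $A$ occurs exactly when $\Delta \notin A + A$ and the numbers $0$, $2a + \Delta$ and $a + s$ for $s \in A$ have distinct residues. The cell is obtained from $C_a$ in three steps. First, fix the elements of $a + A$ and the element $2a + \Delta + m$. Next, delete from the remaining sides the values $a + s$ with $0 \le s \le \Delta$. Finally, add to the remaining sides the values $2a + s + m$ with $0 \le s \le \Delta$ and $s \notin A + A$.

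Only the residues in the two windows $j + [0,\Delta]$ and $2j + [0,\Delta]$ are affected, and no side more than doubles in weight. This gives the first two claims. The factor by which the weight changes is determined by $z$, $k$, $\Delta$, $A$, the overlap of the windows, the position of $0$ in them, and which of their residues lie among $j+1, \ldots, 2j-1$. The last three are determined by the data in the statement.
\end{proof}

\begin{lemma}\label{l:decay}
If $\Delta \ge -1$ and $m \ge 30(\Delta+1)$, then $W_m(a,\Delta) \ll p^n e^{-c(\Delta + d_m(a))}$.
\end{lemma}

\begin{proof}
We may assume $\Delta \ge 0$. Choose $m' \in \{10(\Delta+1), 10(\Delta+1)+1\}$ and $a' = km' + j'$ having the same data in Lemma~\ref{l:local} as $m$ and $a$, and such that $j' \le j$ and $m' - j' \le m - j$. If one of $j$, $m-j$, $m-2j$ lies in $[0,\Delta]$, this is done by preserving its value. Otherwise, take $j' = \Delta + 1$ when $2j \le m$, and $j' = m' - \Delta - 1$ when $2j > m$. Then $d_{m'}(a') \le d_m(a)$, so
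$$W_m(a,\Delta) = W_{m'}(a',\Delta)\,\frac{W_m(a,-1)}{W_{m'}(a',-1)} \ll W_{m'}(a',\Delta)\,p^{m-m'} \ll p^ne^{-c\Delta}.$$
The last step is Theorem~\ref{t:typical}(b) in multiplicity $m'$ when $\Delta$ is large, and is trivial when $\Delta$ is bounded. Lemma~\ref{l:local} also gives $W_m(a,\Delta) \ll p^n8^\Delta e^{-d_m(a)}$. A suitable weighted geometric mean of the two bounds proves the claim.
\end{proof}

\begin{thm}\label{t:asymptotic}
Suppose $m \to \infty$ and $g/n \to \gamma > 1$, and let $I_1, I_2, \ldots$ be the intervals in \eqref{eq:phases}. In each case below, $C(\gamma)$ is a positive constant.
\begin{enumerate}[(a)]
\item
If $\gamma$ lies in no $I_k$, then $N_m(g) \sim C(\gamma)\,m^{-1/2}e^{nf(g/n)}$.

\item
If $\gamma$ is an interior point of $I_k$ other than its midpoint, then
$$N_m(g) \sim C(\gamma)\,e^{nf(g/n)} = C(\gamma)\,p_k(z_k)^n z_k^{-g}.$$
Here $C(\gamma)$ is constant on each half of $I_k$, and its value on the upper half is $z_k$ times its value on the lower half.
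\end{enumerate}
\end{thm}

\begin{proof}
Put $z = z(g/n)$. The boxes $C_a$ and the cells with $\Delta \ge 0$ partition $K_m$, so
$$N_m(g)z^g = \sum_B w(B)\,\PP_B(|x| = g),$$
where $B$ runs over these boxes and $\PP_B$ refers to a random point of $B$. Only boxes with $a \ll m$ contribute. Those with $m < 30(\Delta+1)$ contribute at most $p^ne^{-cm}$ by Theorem~\ref{t:typical}(b).

Each remaining box has sides of bounded size, and at least $n/2$ of its sides have two or more elements. The local central limit theorem \cite[Chapter~VII]{petrov} therefore applies to $|x|$, uniformly in $B$. We also have
\begin{equation}\label{eq:point}
\PP_B(|x| = g) \ll m^{-1/2}\exp\big({-c(g - \EE_B|x|)^2/m}\big).
\end{equation}
To see this, split the coordinates into two groups, each with variance $\asymp m$. If $|x| = g$, then the sum over one group deviates from its mean by at least $\frac12\big|g - \EE_B|x|\big|$. Apply \eqref{eq:hoeffding} to that sum, and use that the other sum takes each value with probability $O(m^{-1/2})$.

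For~(a), let $z_{k-1} < z(\gamma) < z_k$, so that $g = n\mu_k(z)$ for large $m$. Then $d_m(a) \gg |a - km| - 1$ for all $a \ll m$. Fix $t = a - km$ and $\Delta$. By \eqref{eq:base} and Lemma~\ref{l:local}, the quotient $W_m(a,\Delta)/p^n$ is a continuous function of $z$ that is independent of $m$ for large $m$. In each corresponding box, the genus has mean $g + O(1)$ and variance $(\sigma^2 + o(1))m$, where $\sigma > 0$ depends only on $\gamma$. Hence $\PP_B(|x| = g) \sim (2\pi\sigma^2m)^{-1/2}$. By Lemma~\ref{l:decay} and \eqref{eq:point}, dominated convergence applies to the sum over $(t,\Delta)$, and $m^{1/2}N_m(g)z^g/p^n$ has a positive limit.

For~(b), we have $z = z_k$ and $p_k = p_{k+1} = p$ for large $m$. Write $\gamma = (1-\theta)\mu_k + \theta\mu_{k+1}$, where $0 < \theta < 1$ and $\theta \ne \frac12$. By Lemma~\ref{l:decay}, the remaining boxes with $a \notin (km, (k+1)m)$ have total weight $O(p^n)$, so they contribute $o(p^n)$ by \eqref{eq:point}. For $a = km + j$, Lemma~\ref{l:local} gives
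$$\EE_B|x| = (n-j)\mu_k + j\mu_{k+1} + O(\Delta + 2).$$
Summing \eqref{eq:point} over $j$ shows that each $\Delta$ contributes $O((\Delta+2)e^{-c\Delta}p^n)$, so we may take the limit for each $\Delta$ separately. For fixed $\Delta$, only $j = (\theta + o(1))n$ matters. For these $j$, none of $j$, $m-j$, $m-2j$ lies in $[0,\Delta]$, so $W_m(a,\Delta)/p^n$ depends only on $\Delta$, $k$, and whether $\theta > \frac12$. By the local central limit theorem, the probabilities $\PP_B(|x| = g)$, summed over $j$ with the set $A$ of Lemma~\ref{l:local} held fixed, tend to $1/(\mu_{k+1} - \mu_k)$. Hence $N_m(g)z^g/p^n$ has a positive limit. By \eqref{eq:base}, passing from $\theta < \frac12$ to $\theta > \frac12$ multiplies it by $[k+1]/[k+2]$, which equals $z_k$.
\end{proof}

\begin{example}
Let $\psi = 1.3247\ldots$ be the real root of $\psi^3 = \psi + 1$. Then $z_1 = 1/\psi$, $p_1(z_1) = \psi$, and $I_1 = [1.430\ldots, 2.814\ldots]$, with midpoint $2.122\ldots$. There is thus a constant $C > 0$ such that $N_m(g) \sim C\psi^{g+m}$ when $g/m$ has a limit in $[1.44, 2.12]$, and $N_m(g) \sim C\psi^{g+m-1}$ when it has a limit in $[2.13, 2.81]$. The first formula is consistent with the recurrence $N_m(g) = N_{m-1}(g-1) + N_{m-1}(g-2)$, proved in \cite{kaplan} for $2g < 3m$, because $\psi^{-2} + \psi^{-3} = 1$.
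\end{example}

\end{document}
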